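\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sla}[1]{\not\!#1}
\newcommand{\qq}{\langle\bar\psi\psi\rangle_0}
\newcommand{\VVP}{\langle\mathrm{VVP}\rangle}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\bg}{\bar\gamma}
\newcommand{\bu}{\bar u}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}

\title{\bf The odd-intrinsic-parity resonance theory with infinite towers:
short distances, light cones and form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a vector-vector-pseudoscalar Green's function whose only
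singularities are poles on linear Regge trajectories. It satisfies the chiral
anomaly, the tree-level OPE to any prescribed order, the three light-cone
limits at every ratio of the large virtualities, and the Brodsky--Lepage and
counting rules for the form factors of every state in the spectrum. It is
generated by a Lagrangian for antisymmetric tensor fields with three types of
odd-intrinsic-parity operators and no higher derivatives. We prove that the
vector and the pseudoscalar towers must both be infinite. We also recompute the
dimension-five term of the OPE and find a result that differs from the published
one. All these constraints together leave the $\omega\to\pi\gamma$ amplitude and
the two $\cO(p^6)$ chiral couplings undetermined. A simple member of the family
of solutions describes $\omega\to\pi\gamma$ and the slope of the pion transition
form factor well.
\end{abstract}

\section{Introduction}

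For a large number of colours $N_C$, the Green's functions of QCD currents are
given by tree diagrams with infinitely many narrow mesons \cite{NC}. Resonance
Chiral Theory \cite{EG89} supplies the vertices that chiral symmetry allows for
those diagrams. Their couplings are usually constrained by keeping a few
multiplets and imposing the high-energy behaviour of QCD \cite{EG89a}. This
procedure presupposes that the various high-energy conditions can be met
together by a theory of narrow mesons.

The vector-vector-pseudoscalar function $\VVP$ has been the main test in the
odd-intrinsic-parity sector. Ruiz-Femen\'{\i}a, Pich and Portol\'es \cite{RPP}
showed that one multiplet of antisymmetric tensor fields reproduces the leading
term of its operator product expansion (OPE). The outcome is the lowest meson
dominance (LMD) ansatz \cite{M95,KN01}, which fixes $\omega\to\pi\gamma$ but
violates the Brodsky--Lepage limit \cite{LB} of the pion transition form factor.
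Later work added pseudoscalar and vector multiplets \cite{MP,KaN,HL,EGGR}. The
most complete matching we know of is that of Kadav\'y, Kampf and Novotn\'y
\cite{KKN22}. With up to three multiplets per channel and higher-derivative
operators, they accommodate two orders of the OPE, the local limit with two
large momenta, and leading and subleading limits of the pion form factor.

Two obstacles remain. First, Bijnens, G\'amiz, Lipartia and Prades \cite{BG03}
showed, on the example of a scalar and two pseudoscalar densities, that with
finitely many resonances the OPE can conflict with the counting rules for
resonance form factors. For $\VVP$ those rules are imposed only in part or set
aside; see the discussion in Ref.~\cite{HL}. Second, when two virtualities are
large QCD predicts a whole function of their ratio, which is not rational.
Regge models \cite{RAB} and holographic models \cite{GR,BCT} produce such a
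function for the pion transition form factor. That form factor, however, is only
one residue of $\VVP$. To our knowledge, no expression for the full Green's
function has overcome both obstacles.

We give one here. As in the resonance analyses above, we work in the chiral
limit, with Wilson coefficients and hard kernels at tree level. Two older ideas
enter. One is the use of Euler integrals to generate equally spaced poles, as in
dual models \cite{Dual}. The other comes from sum rules with non-local
condensates \cite{Rad}. There the quark condensate appears as end-point delta
functions in a sum of distribution amplitudes, and these delta functions are
smeared with a vacuum distribution. Our building block performs this smearing on
two light cones at once while keeping a pure pole structure in all three
channels.

Section~\ref{sec:L} introduces the Lagrangian. In Section~\ref{sec:short} we
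list the constraints, prove that two infinite towers are needed, and construct
the solution. Section~\ref{sec:pheno} draws the consequences for radiative
processes, and Section~\ref{sec:concl} summarises them. The OPE calculation is
in the Appendix.

\section{Resonance Chiral Theory with two infinite towers}
\label{sec:L}

We use the chiral tensors $u_\mu$, $f_+^{\mu\nu}$, $\chi_-$ and the conventions
of Refs.~\cite{EG89,RPP}. The pion decay constant is $F$, and
$\langle\dots\rangle$ is the flavour trace. The resonances are vector nonets
$V_n^{\mu\nu}$ and pseudoscalar nonets $P_k$, with masses
\begin{equation}
M_n^2=\Lambda^2(n+a)\quad(n\ge0),\qquad M_{P_k}^2=\Lambda^2k\quad(k\ge1).
\label{eq:spectrum}
\end{equation}
Here $\Lambda^2>0$ and $a>0$ are arbitrary, and the Goldstone bosons occupy the
level $k=0$. Besides the lowest-order chiral Lagrangian and the standard kinetic
terms, we need the couplings to the sources,
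\begin{equation}
\mathcal L_2=\sum_n\frac{F_n}{2\sqrt2}\langle V_{n\,\mu\nu}f_+^{\mu\nu}\rangle
+i\sum_kh_k\langle P_k\chi_-\rangle ,
\end{equation}
with any non-zero constants $F_n$ and $h_k$. The odd-intrinsic-parity sector
consists of the Wess--Zumino term and
\begin{align}
\mathcal L^{\rm odd}=\epsilon_{\mu\nu\rho\sigma}\Big[
&\sum_n\frac{c_n}{M_n}
\langle\{\nabla_\alpha V_n^{\mu\alpha},f_+^{\rho\sigma}\}u^\nu\rangle
+\sum_{n,m}d_{nm}
\langle\{\nabla_\alpha V_n^{\mu\alpha},V_m^{\rho\sigma}\}u^\nu\rangle
\nonumber\\
&+\sum_{n,m,k}\kappa_{nmk}
\langle\{V_n^{\mu\nu},V_m^{\rho\sigma}\}P_k\rangle\Big],
\qquad \kappa_{nmk}=\kappa_{mnk}.
\label{eq:Lodd}
\end{align}
The subscripts label multiplets. The first operator is $\cO^6_{\rm VJP}$ of
Ref.~\cite{RPP}, and the other two belong to the bases of Refs.~\cite{MP,KaN}.
No other operator will be needed.

\section{High-energy constraints and their solution}
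\label{sec:short}

\subsection{The Green's function}

With $V^a_\mu=\bar\psi\gamma_\mu\frac{\lambda^a}2\psi$,
$P^a=\bar\psi i\gamma_5\frac{\lambda^a}2\psi$ and $r=-(p+q)$, we write
\begin{multline}
\int d^4x_1\,d^4x_2\,e^{i(p\cdot x_1+q\cdot x_2)}
\langle0|T[V_\mu^a(x_1)V_\nu^b(x_2)P^c(0)]|0\rangle\\
=\epsilon_{\mu\nu\alpha\beta}\,p^\alpha q^\beta d^{abc}\,\Pi(p^2,q^2,r^2).
\end{multline}
It is convenient to use dimensionless quantities,
\begin{gather}
\Pi=-\frac{\qq}{2\Lambda^4}\,W(x,y,z),\qquad
(x,y,z)=-\frac{(p^2,q^2,r^2)}{\Lambda^2},\nonumber\\
X=x+a,\quad Y=y+a,\quad Z=z,\qquad \cA=\frac{N_C\Lambda^2}{4\pi^2F^2}.
\end{gather}
The poles of the spectrum (\ref{eq:spectrum}) lie at $X,Y,Z=0,-1,-2,\dots$

The tree diagrams of Eq.~(\ref{eq:Lodd}) follow from a result of
Ref.~\cite{RPP}. For one multiplet, the Wess--Zumino term and the operators
$(c/M_V)\,\cO^6_{\rm VJP}$ and
$i\,d\,\epsilon_{\mu\nu\rho\sigma}\langle\{V^{\mu\nu},V^{\rho\sigma}\}\chi_-\rangle$
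give
\begin{align}
-\frac{F^2\,\Pi}{\qq}={}&-\frac{N_C}{8\pi^2r^2}
+\left[\frac{4\sqrt2\,F_V\,c\;p^2}{M_V(M_V^2-p^2)\,r^2}
+(p\leftrightarrow q)\right]\nonumber\\
&+\frac{32F_V^2\,d}{(M_V^2-p^2)(M_V^2-q^2)} .
\end{align}
To first order in the sources, the field equations are solved by
$V_m^{\rho\sigma}=-F_mf_+^{\rho\sigma}/[\sqrt2(M_m^2-q^2)]$ and
$P_k=ih_k\chi_-/(M_{P_k}^2-r^2)$. These substitutions reduce the last two
operators of Eq.~(\ref{eq:Lodd}) to the two just quoted. Hence
\begin{align}
W^{\rm res}={}&\frac{\cA}{z}+\frac{8}{F^2z}\bigg[\sum_n\frac{F_n\,x}{X+n}
\bigg(\frac{\sqrt2\,\Lambda^2c_n}{M_n}-\sum_m\frac{F_md_{nm}}{Y+m}\bigg)
+(x\leftrightarrow y)\bigg]\nonumber\\
&+\frac{64}{F^2\Lambda^2}\sum_{k\ge1}\sum_n\sum_m
\frac{F_nF_mh_k\,\kappa_{nmk}}{(X+n)(Y+m)(Z+k)} ,
\label{eq:Wres}
\end{align}
where multiple sums are iterated in the order shown.

\subsection{The constraints}

Let $\cF_k(x,y)$ be the residue of $W$ at $Z=-k$, and $\cH_m(x,z)$ its residue
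at $Y=-m$. The pion transition form factor is $F\cF_0/(3\Lambda^2)$. We write
$\bu=1-u$, and likewise for other variables, and define
\begin{equation}
\cT[\varphi](x,y)=\int_0^1\frac{\varphi(u)\,du}{ux+\bu y}.
\end{equation}
In the limits below, large variables go to $+\infty$, and a variable that stays
fixed has $X$, $Y$ or $Z$ positive.

\begin{description}
\item[(C1) Spectrum.] $W$ is symmetric in $x\leftrightarrow y$, and
$W/[\Gamma(X)\Gamma(Y)\Gamma(Z)]$ is entire. Each of $W$, $\cF_k$ and $\cH_m$
equals the absolutely convergent sum of its pole terms in any one of $X,Y,Z$
when the others are positive. There are no subtractions.

\item[(C2) Anomaly.] $\cF_0(0,0)=\cA$.

\item[(C3) Three large virtualities.] For a given order $N$,
\[
W(\lambda x,\lambda y,\lambda z)=\sum_{d=0}^N\lambda^{-2-d}\,\Omega_d(x,y,z)
+\cO(\lambda^{-N-3}),
\]
where $\Omega_d$ is the contribution of the condensates of dimension $3+2d$.

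\item[(C4) Two large virtualities.] As in light-cone factorisation \cite{LB,CZ},
\begin{align*}
\lambda W(\lambda x,\lambda y,z)&\to\cT[\Phi^P(\cdot\,;Z)](x,y),\\
\lambda W(\lambda x,y,\lambda z)&\to\cT[\Phi^V(\cdot\,;Y)](x,z).
\end{align*}
The functions $\Phi^{P,V}$ are integrable in $u$ and symmetric under
$u\leftrightarrow\bu$. The axial Ward identity requires
$\int_0^1\Phi^P\,du=2/z$ for every $z>0$.

\item[(C5) One state on shell.] Let $\varphi^P_k(u)$ and $\varphi^V_m(u)$ be the
residues of $\Phi^P$ and $\Phi^V$. Up to normalisation they are the twist-two
distribution amplitudes of the pseudoscalars and of the transversely polarised
vectors. For all $k$ and $m$,
\[
\lambda\cF_k(\lambda x,\lambda y)\to\cT[\varphi_k^P](x,y),\qquad
\lambda\cH_m(\lambda x,\lambda z)\to\cT[\varphi_m^V](x,z).
\]
When only one variable is large, the Brodsky--Lepage limits hold:
$x\cF_k\to\int\varphi_k^P\,du/u$ as $x\to\infty$, while $x\cH_m$ and $z\cH_m$
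tend to $\int\varphi_m^V\,du/u$ as $x\to\infty$ and $z\to\infty$, respectively.

\item[(C6) Two states on shell.] Every double residue of $W$ falls at least as
the inverse square of the remaining variable.
\end{description}

At equal virtualities (C4) reduces to the local conditions of Ref.~\cite{KN01}.
Condition (C6) is the $1/Q^4$ rule for helicity-changing transitions such as
$\omega\to\pi\gamma^*$ \cite{CZ}. We impose it on the pseudoscalar density
between two vector mesons as well.

The tree-level OPE has a simple structure, derived in the Appendix:
\begin{gather}
\sum_{d\le N}\Omega_d=\omega^V(x;y,z)+\omega^V(y;x,z)+\omega^P(z;x,y),
\nonumber\\
\omega^{R}(x;y,z)=\sum_{n+i+j\le N}C^R_{nij}\,
\frac{x^n}{y^{n+i+1}z^{n+j+1}},\qquad R=V,P,
\label{eq:OPEform}
\end{gather}
with $n,i,j\ge0$ and
\begin{equation}
C^P_{nij}=C^P_{nji},\qquad C^V_{ni0}=C^P_{n0i},\qquad
\sum_{n+j=d}C^V_{n0j}=\delta_{d0}.
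\label{eq:adm}
\end{equation}
These relations express Bose symmetry, the symmetry of $\Phi^V$ and the Ward
identity. We call any data of this form \emph{admissible}. The first two terms
in QCD are
\begin{equation}
\Omega_0=\frac{x+y+z}{xyz},\qquad
\Omega_1=-\mu\,\frac{z^3+(x-y)^2(x+y)}{x^2y^2z^2},\qquad
\mu=\frac{m_0^2}{3\Lambda^2}.
\label{eq:Om01}
\end{equation}
The mixed condensate enters through
$\langle\bar\psi D^2\psi\rangle_0=\frac12m_0^2\qq$, with
$m_0^2\simeq0.8\ {\rm GeV}^2$.

The term $\Omega_0$ is that of Ref.~\cite{M95}. Our $\Omega_1$ differs from the
result of Ref.~\cite{KKN20}, as quoted in Eq.~(3.5) of Ref.~\cite{KKN22}. Up to a
convention-dependent overall sign, the numerator found there is
$z^3+\frac34(x-y)^2(x+y)+\frac14z(x^2+y^2)$. This violates the second relation
in Eq.~(\ref{eq:adm}), which requires equal coefficients for $x^3$ and $z^3$, so
we believe it needs correction. Our construction uses that relation only to make
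$\Phi^V$ symmetric.

\subsection{Both towers must be infinite}

The residue of $\Omega_0$ at $z=0$ is $1/x+1/y=\cT[\delta(u)+\delta(\bu)]$. This
is the end-point singularity discussed in Ref.~\cite{Rad}. It has the following
consequence, which holds for any mass spectrum.

\begin{theorem}
\label{th:nogo}
Let $\lambda^2W(\lambda x,\lambda y,\lambda z)\to\Omega_0$ for all $x,y,z>0$.
Suppose that
\[
W=\sum_{k=0}^{K}\frac{\cF_k(x,y)}{z+z_k}+\sum_{j=0}^{K'}z^jS_j(x,y),
\]
with $K,K'$ finite and arbitrary functions $\cF_k$, $S_j$. Then the limits
$\lambda\cF_k(\lambda x,\lambda y)\to\cT[\varphi_k](x,y)$ cannot all hold with
integrable $\varphi_k$. The same is true with $y$ and $z$ interchanged.
\end{theorem}

\begin{proof}
Fix $x,y>0$. The product
$\lambda^2W(\lambda x,\lambda y,\lambda z)\prod_k(z+z_k/\lambda)$ is a
polynomial in $z$ of bounded degree. It converges for every $z>0$, so its
coefficients converge. Therefore
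$\lambda^2W(\lambda x,\lambda y,\lambda z)\to\Omega_0$ uniformly on $|z|=1$.
Integration over this circle gives
\[
\cT\Big[\sum_k\varphi_k\Big](x,y)=\frac1x+\frac1y .
\]
Multiply by $y$ and let $y\to0$. The right-hand side tends to 1. The left-hand
side tends to 0 by dominated convergence, because $y/(ux+\bu y)\le1$ for
$y\le x$. This is a contradiction. Since $\Omega_0$ is totally symmetric, the
argument also applies to the vector channel.
\end{proof}

Thus no rational ansatz satisfies both (C3) and (C5). An infinite vector tower
with finitely many pseudoscalars and subtractions fails too. Our main result is
that two towers are enough.

\begin{theorem}
\label{th:main}
Fix $\Lambda^2>0$, $a>0$, an order $N$ and admissible OPE data. Fix also
polynomials $\varphi^{(0)},\dots,\varphi^{(N')}$ that are symmetric under
$u\leftrightarrow\bu$ and vanish at the end points, with
$\int_0^1\varphi^{(0)}du=2$. There is a function $W$ that satisfies (C1)--(C6)
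and whose pion residue has the twist expansion
\begin{equation}
\cF_0(\lambda x,\lambda y)=\sum_{j=0}^{N'}\frac{j!}{\lambda^{j+1}}
\int_0^1\frac{\varphi^{(j)}(u)\,du}{(ux+\bu y)^{j+1}}+\cO(\lambda^{-N'-2}).
\label{eq:twist}
\end{equation}
It equals $W^{\rm res}$ for the couplings of Eq.~(\ref{eq:couplings}).
\end{theorem}

The proof occupies the next three subsections. We use two elementary facts, in
which $C$ denotes a constant.

First, for $0<v<1$ and $|\zeta|<1$,
\begin{equation}
(1-v)+|1-\zeta|\le3\,|1-v\zeta| .
\label{eq:disc}
\end{equation}
Indeed $1-v\le|1-v\zeta|$ and $|1-\zeta|\le|1-v\zeta|+(1-v)$.

Second, let $U(\zeta)=\sum_kU_k\zeta^k$ be holomorphic in the unit disc, with
$|U|\le C|1-\zeta|^{-1/4}$. Parseval's identity gives $\sum|U_k|^2<\infty$. By
the Cauchy--Schwarz inequality the series
\begin{equation}
\int_0^1d\zeta\,\zeta^{Z-1}U(\zeta)=\sum_k\frac{U_k}{Z+k}
\label{eq:poles}
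\end{equation}
converges absolutely. It continues the integral to all $Z$ away from the poles.

\subsection{Form factors}

Let $\cG$ be the linear span of the functions
\begin{align}
G_{stl}(X,Y)&=\int_0^1d\alpha\,d\beta\;\alpha^{X-1}\beta^{Y-1}\,k(\alpha,\beta),
\qquad k=\frac{\ba^s\,\bb^t}{(1-\alpha\beta)^l},\nonumber\\
&=\sum_{n\ge0}\frac{(l)_n}{n!}\,B(X+n,s+1)\,B(Y+n,t+1),
\label{eq:G}
\end{align}
with integers $s,t\ge1$ and $0\le l\le s+t+1$. Here $B$ is Euler's beta function
and $(l)_n$ is the Pochhammer symbol. Multiplying $k$ by a polynomial in
$\alpha$ and $\beta$ does not lead out of $\cG$. Kernels of this type occur in
soft-wall holographic models \cite{BCT}.

\begin{lemma}
\label{lem:G}
Every $G\in\cG$ has the following properties.
\begin{enumerate}
\item[(i)] It is the sum of its pole terms in either variable when the other is
positive. Each residue at a pole in $X$ is a finite combination of the functions
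$B(Y,t+1)$ with $t\ge1$, and so is $\cO(Y^{-2})$. The same holds with $X$ and
$Y$ interchanged.
\item[(ii)] $G(\lambda x+a,\lambda y+a)$ has an expansion of the form
(\ref{eq:twist}) to every order, with polynomials $\varphi^{(j)}$ divisible by
$u\bu$. For $G_{stl}$ the first non-zero one is
$\varphi^{(s+t+1-l)}=u^s\bu^t$. The $1/\lambda$ term does not depend on the
constant shifts of the two arguments.
\item[(iii)] $XG(X,Y)\to\int_0^1\varphi^{(0)}du/u$ as $X\to\infty$ at fixed
$Y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For complex $|\alpha|<1$, Eq.~(\ref{eq:disc}) gives
$|k|\le C/(|\ba|+\bb)\le C|\ba|^{-1/4}\bb^{-3/4}$. We integrate over $\beta$ and
apply Eq.~(\ref{eq:poles}). The coefficient of $\alpha^n$ in $k$ is a polynomial
in $\beta$ divisible by $\bb$, which gives the form of the residues.

(ii) Put $\alpha=e^{-u\tau}$, $\beta=e^{-\bu\tau}$ and
$\varrho(\tau)=(1-e^{-\tau})/\tau$. Then $G_{stl}(\lambda x+a,\lambda y+a)$
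equals
\[
\int_0^1du\int_0^\infty d\tau\,e^{-\lambda\tau(ux+\bu y)}\;
\tau^{s+t+1-l}\,u^s\bu^t\,e^{-a\tau}\,
\frac{\varrho(u\tau)^s\varrho(\bu\tau)^t}{\varrho(\tau)^l}.
\]
The factor after the first exponential is bounded, and it is analytic at
$\tau=0$ uniformly in $u$. Its Taylor coefficients are the polynomials
$\varphi^{(j)}$. Watson's lemma gives the expansion, locally uniformly in
$x,y>0$. This uniformity implies the statement on shifts.

(iii) We have $XG=\int_0^\infty dv\,e^{-v}I(v/X)$, where
$I(\varepsilon)=\int_0^\infty dw\,e^{-wY}k(e^{-\varepsilon},e^{-w})$. Since
$\ba,\bb\le1-\alpha\beta$,
\[
|k|\le\frac{\ba}{(1-\alpha\beta)^2}
\le\varepsilon\Big(1+\frac1{\varepsilon+w}\Big)^2 .
\]
Hence $|I|\le C(1+\varepsilon)$, and the region $w>1$ contributes
$\cO(\varepsilon)$. In the region $w<1$ put $w=\varepsilon\bu/u$. The same
estimate shows that the integrand in $u$ is bounded, and it tends to
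$\varphi^{(0)}/u$. Dominated convergence in $u$ and then in $v$ completes the
proof.
\end{proof}

\subsection{A three-channel building block}

We call a \emph{profile} any finite linear combination of the functions
\begin{equation}
f(\xi,\bb,\bg)=\bb^i\,\bg^j\,\frac{\xi^s}{(1+\xi)^{s+t+1}},
\label{eq:profile}
\end{equation}
with integers $i,j\ge0$ and $s,t\ge1$. For $X,Y,Z>0$ we define
\begin{equation}
\cJ[f](X;Y,Z)=\int_0^1d\beta\,\beta^{Y-1}\int_0^1d\gamma\,\gamma^{Z-1}
\int_0^\infty d\xi\,\frac{f(\xi,\bb,\bg)}{(1+\xi\bb\bg)^{X}} .
\label{eq:J}
\end{equation}
The OPE will depend only on moments of the profile. The form factors depend on
its shape.

\begin{lemma}
\label{lem:J}
The function $\cJ=\cJ[f]$ has the following properties, together with those
obtained by interchanging $(Y,\beta)$ and $(Z,\gamma)$.
\begin{enumerate}
\item[(i)] $\cJ/[\Gamma(X)\Gamma(Y)\Gamma(Z)]$ is entire. When two variables are
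positive, $\cJ$ is the sum of its pole terms in the third. All its residues
belong to $\cG$.
\item[(ii)] If $X/\lambda\to x$ and $Y/\lambda\to y$ at fixed $Z$, then
\begin{equation}
\lambda\cJ\to\int_0^1d\gamma\,\gamma^{Z-1}\int_0^\infty d\xi\,
\frac{f(\xi,0,\bg)}{y+\xi\bg x}=\cT[\Phi(\cdot\,;Z)](x,y),
\label{eq:JLC}
\end{equation}
with $\Phi$ integrable in $u$. The residues of $\Phi$ in $Z$ are the amplitudes
$\varphi^{(0)}$ of the residues of $\cJ$.
\item[(iii)] $|\cJ|\le C/(YZ)$ for $X,Y,Z>0$, and the residues in $X$ have
$\varphi^{(0)}=0$.
\item[(iv)] Suppose that $t\ge N+2$ in all terms of $f$. Let $\mu_{nij}$ be the
coefficient of $\bb^i\bg^j$ in $\int_0^\infty\xi^nf\,d\xi$. If $X$, $Y$ and $Z$
all grow like $\lambda$, then
\begin{gather}
\cJ=\sum_{n+i+j\le N}\mu_{nij}\,E_{nij}(X;Y,Z)+\cO(\lambda^{-N-3}),\nonumber\\
E_{nij}=\frac{(-1)^n(X)_n}{n!}\,B(Y,n+i+1)\,B(Z,n+j+1).
\label{eq:E}
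\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one term (\ref{eq:profile}).

(i) The change of variable $\alpha=(1+\xi\bb\bg)^{-1}$ gives
\begin{equation}
\cJ=\int_0^1d\alpha\,d\beta\,d\gamma\;\alpha^{X-1}\beta^{Y-1}\gamma^{Z-1}K,
\qquad
K=\bb^i\bg^j\,\frac{\ba^s(\alpha\bb\bg)^t}{(1-\alpha w)^{s+t+1}},
\end{equation}
where $w=1-\bb\bg=\beta+\bb\gamma$. Let two of $\alpha,\beta,\gamma$ lie in
$(0,1)$ and the third in the unit disc. Then one of $\alpha,w$ lies in $(0,1)$
and the other in the disc, so Eq.~(\ref{eq:disc}) yields
\begin{equation}
|K|\le\frac{C}{|\ba|+|\bb\bg|}\le C\,|\ba|^{-\theta}\,|\bb\bg|^{\theta-1},
\qquad0\le\theta\le1 .
\label{eq:Kbound}
\end{equation}
Take $\theta=1/4$ if $\alpha$ is complex and $\theta=3/4$ otherwise, and
integrate over the two real variables. Equation (\ref{eq:poles}) then gives the
three pole expansions.

For the joint continuation, split each integration interval at $1/4$. In each of
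the eight cells, continue the variables that lie in $[0,1/4]$ to the disc of
radius $1/3$. If there is at most one such variable, Eq.~(\ref{eq:Kbound})
provides an integrable bound. If there are more, $|\alpha w|\le7/9$ and $K$ is
bounded. We may therefore expand in these variables and integrate term by term,
using $\int_0^{1/4}\alpha^{X+n-1}d\alpha=4^{-X-n}/(X+n)$. By Cauchy's estimates
the series converge geometrically, and the integrals over $[1/4,1]$ are entire.
This proves the first assertion.

The residues are given by the Taylor coefficients of $K$. The coefficient of
$\alpha^n$ is a polynomial divisible by $\bb\bg$. Since
$1-\alpha w=(1-\alpha\beta)-\alpha\bb\gamma$, the coefficient of $\gamma^k$ is a
combination of the kernels
\begin{equation}
\frac{\alpha^{t+\nu}\,\ba^s\,\bb^{\,t+i+\nu}}{(1-\alpha\beta)^{s+t+\nu+1}},
\qquad0\le\nu\le k .
\label{eq:reskernel}
\end{equation}
Both types of kernel define elements of $\cG$.

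(ii) Put $\beta=e^{-v/\lambda}$ in Eq.~(\ref{eq:J}). Then
$(1+\xi\bb\bg)^{-X}$ is at most 1 and tends to $e^{-v\xi\bg x}$. Dominated
convergence gives the limit in Eq.~(\ref{eq:JLC}). It vanishes for $i\ge1$. For
$i=0$, the substitution $u=\xi\bg/(1+\xi\bg)$ gives
\[
\Phi(u;Z)=\int_0^1d\gamma\,\gamma^{Z-1}\,
\frac{u^s\,\bu^t\,\bg^{\,t+j}}{(1-\bu\gamma)^{s+t+1}} ,
\]
which is integrable in $u$ because $f$ is integrable in $\xi$. By
Lemma~\ref{lem:G}(ii), the kernel (\ref{eq:reskernel}) has
$\varphi^{(0)}=\delta_{i0}\,u^s\bu^{t+\nu}$. These amplitudes occur with the
same binomial coefficients in the expansion of the last integrand in $\gamma$,
which proves the statement on residues.

(iii) The bound follows from $(1+\xi\bb\bg)^{-X}\le1$. The residues in $X$ have
polynomial kernels, so $l=0$ and $\varphi^{(0)}=0$.

(iv) For $X>0$ and $v\ge0$, the Taylor polynomial of degree $N$ approximates
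$(1+v)^{-X}$ with an error at most $(X)_{N+1}v^{N+1}/(N+1)!$. Insert it in
Eq.~(\ref{eq:J}) with $v=\xi\bb\bg$. The moments up to order $N+1$ converge
because $t\ge N+2$. Since $E_{nij}=\cO(\lambda^{-2-n-i-j})$, the error and all
terms with $n+i+j>N$ are $\cO(\lambda^{-N-3})$.
\end{proof}

\subsection{The matching}

We now prove Theorem~\ref{th:main} in five steps.

\medskip\noindent
\emph{Step 1: the OPE in the basis $E_{nij}$.}
Expand $E_{nij}(X;Y,Z)$ at large $x,y,z$. The first term is a non-zero multiple
of the monomial with labels $(n,i,j)$ in Eq.~(\ref{eq:OPEform}). The others are
monomials of the same family, of higher order and with $i'\ge i$, $j'\ge j$. The
same holds for $E_{nij}(Z;X,Y)$. The change of basis is therefore triangular. Up
to $\cO(\lambda^{-N-3})$ there are unique expansions
\[
\omega^V(x;y,z)=\sum\hat C^V_{nij}E_{nij}(X;Y,Z),\qquad
\omega^P(z;x,y)=\sum\hat C^P_{nij}E_{nij}(Z;X,Y).
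\]
Here and below, sums are restricted to $n+i+j\le N$.

Monomials with $i=0$ arise only from $E_{n0j}$, where they add up to
$(-1)^nx^ny^{-n-1}B(Z,n+j+1)$. Hence, for each $n$,
\[
\sum_jC^V_{n0j}\,z^{-n-j-1}
=(-1)^n\sum_j\hat C^V_{n0j}\,B(z,n+j+1)+\cO(z^{-N-2}).
\]
The analogous relation, with $y$ on the left and $Y$ on the right, determines
$\hat C^V_{ni0}$ from $C^V_{ni0}$, and also $\hat C^P_{n0i}$ from $C^P_{n0i}$.
Summing the displayed relation over $n$ and using $B(z,1)=1/z$, we see that the
conditions (\ref{eq:adm}) become
\begin{equation}
\hat C^P_{nij}=\hat C^P_{nji},\qquad\hat C^V_{ni0}=\hat C^P_{n0i},\qquad
\sum_{n+j=d}(-1)^n\hat C^V_{n0j}=\delta_{d0}.
\label{eq:admhat}
\end{equation}

\medskip\noindent
\emph{Step 2: the profiles.}
The Gram matrix of $1,\xi,\dots,\xi^N$ with the positive weight
$\xi/(1+\xi)^{2N+5}$ is invertible. So there are functions $e_n(\xi)$, each
equal to this weight times a polynomial of degree at most $N$, such that
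$\int_0^\infty\xi^me_n\,d\xi=\delta_{mn}$ for $m,n\le N$. Define
$\rho_{nj}=\sum_{l=0}^j(-1)^l\,\hat C^V_{n+l,0,j-l}$ and
\begin{align}
f_P&=\sum_{n,i,j}\hat C^P_{nij}\,\bb^i\bg^j\,e_n(\xi),\nonumber\\
f_V&=\sum_{n,j}\sum_{i\ge1}\hat C^V_{nij}\,\bb^i\bg^j\,e_n(\xi)
+(1+\xi\bg)\sum_{n+j\le N}\rho_{nj}\,\bg^j\,e_n(\xi).
\label{eq:fVP}
\end{align}
Both are profiles with $t\ge N+2$. Their moments are $\hat C^P_{nij}$ and
$\hat C^V_{nij}$, because $\rho_{n0}=\hat C^V_{n00}$ and
$\rho_{nj}+\rho_{n+1,j-1}=\hat C^V_{n0j}$ for $j\ge1$. The last relation in
Eq.~(\ref{eq:admhat}) says that $\rho_{0j}=\delta_{j0}$. Consequently $f_P$ is
symmetric in $\bb\leftrightarrow\bg$, and the identities
\begin{equation}
f_V(\xi,\bb,0)=f_P(\xi,0,\bb),\qquad
\int_0^\infty d\xi\,\frac{f_V(\xi,0,\bg)}{1+\xi\bg}=1
\label{eq:exact}
\end{equation}
hold exactly.

\medskip\noindent
\emph{Step 3: three blocks.}
Let
\begin{equation}
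W_0=\cJ[f_V](X;Y,Z)+\cJ[f_V](Y;X,Z)+\cJ[f_P](Z;X,Y).
\label{eq:W0}
\end{equation}
Conditions (C1) and (C6) follow from Lemmas~\ref{lem:J}(i) and \ref{lem:G}(i),
and (C3) follows from Lemma~\ref{lem:J}(iv).

For large $x$ and $y$, the third block is negligible by Lemma~\ref{lem:J}(iii).
The first two give Eq.~(\ref{eq:JLC}) and its image under $x\leftrightarrow y$,
so $\Phi^P$ is symmetric. Setting $x=y$ and using the second identity in
Eq.~(\ref{eq:exact}), we find $\int\Phi^Pdu=2/z$.

For large $x$ and $z$, the second block is negligible. By the first identity in
Eq.~(\ref{eq:exact}), the other two give
\[
\int_0^1d\beta\,\beta^{Y-1}\int_0^\infty d\xi\,f_V(\xi,\bb,0)
\left[\frac1{z+\xi\bb x}+\frac1{x+\xi\bb z}\right],
\]
so $\Phi^V$ is symmetric as well. This proves (C4). All residues lie in $\cG$,
and (C5) follows from parts (ii) and (iii) of the two lemmas.

\medskip\noindent
\emph{Step 4: the pion residue.}
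A polynomial divisible by $u\bu$ is a combination of monomials $u^s\bu^t$ with
$s,t\ge1$ and $s+t$ as large as we please. By Lemma~\ref{lem:G}(ii) we can
therefore build, one order at a time, a symmetric $G\in\cG$ with the prescribed
$\varphi^{(0)},\dots,\varphi^{(N')}$. Adding a multiple of $G_{ss0}$ with
$2s+1>N'$ leaves these unchanged and achieves $G(a,a)=\cA$. Let $G_0\in\cG$ be
the residue of $W_0$ at $Z=0$, and set
\begin{equation}
W=W_0+B(Z,N+2)\,\big[\,G(X,Y)-G_0(X,Y)\,\big].
\label{eq:W}
\end{equation}
The rational function $B(Z,N+2)$ has residue 1 at $Z=0$, has its other poles at
$Z=-1,\dots,-N-1$, and falls as $Z^{-N-2}$. Thus $\cF_0=G$, which gives (C2) and
Eq.~(\ref{eq:twist}).

The added term preserves the other conditions. It is a sum of its pole terms,
and its residues lie in $\cG$. It is $\cO(\lambda^{-N-3})$ in the limit (C3). It
contributes nothing to $\Phi^V$ or to the $\varphi^V_m$. To $\Phi^P$ it adds
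$B(Z,N+2)$ times the difference of the leading amplitudes of $G$ and $G_0$. This
difference is symmetric. Its integral vanishes, because the amplitude of $G_0$
has integral 2 by Eq.~(\ref{eq:exact}) at $\bg=1$.

\medskip\noindent
\emph{Step 5: the couplings.}
Let $g_{nmk}$ be the triple residues of $W$. Let
$R_n(y)=\sum_mg_{nm0}/(Y+m)$ be the residue of $\cF_0$ at $X=-n$; this sum is
finite. By (C1),
\[
\cF_0(x,y)-\cF_0(0,y)=-\sum_n\frac{x\,R_n(y)}{(n+a)(X+n)} .
\]
We treat $\cF_0(0,y)-\cA$ in the same way and symmetrise. The pole expansion of
$W$ then reads
\begin{align*}
W={}&\frac{\cA}{z}-\frac1{2z}\bigg[\sum_n
\frac{x\,[R_n(0)+R_n(y)]}{(n+a)(X+n)}+(x\leftrightarrow y)\bigg]\\
&+\sum_{k\ge1}\sum_n\sum_m\frac{g_{nmk}}{(X+n)(Y+m)(Z+k)},
\end{align*}
where each successive sum converges absolutely. This is Eq.~(\ref{eq:Wres}) with
\begin{equation}
c_n=-\frac{F^2R_n(0)}{16\sqrt2\,F_nM_n},\quad
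d_{nm}=\frac{F^2g_{nm0}}{16(n+a)F_nF_m},\quad
\kappa_{nmk}=\frac{F^2\Lambda^2g_{nmk}}{64F_nF_mh_k}.
\label{eq:couplings}
\end{equation}
This completes the proof of Theorem~\ref{th:main}. \qed

\subsection{The solution through dimension five}

The data (\ref{eq:Om01}) correspond to
\[
\omega^V(x;y,z)=\frac1{yz}-\mu\,\frac{x-y}{y^2z^2},\qquad
\omega^P(z;x,y)=\frac1{xy}-\mu\,\frac{z}{x^2y^2}.
\]
In this case the profiles can be chosen in a shorter form,
\begin{equation}
f_V=\rho(\xi)\,(1+a\bb+\xi\bg),\qquad f_P=\rho(\xi)\,(1+a\bb+a\bg),
\label{eq:explicit}
\end{equation}
where $\int\rho\,d\xi=1$ and $\int\xi\rho\,d\xi=\mu$. The identities
(\ref{eq:exact}) are evident. Lemma~\ref{lem:J}(iv) gives
\[
\cJ[f_V]=\frac1{YZ}+\frac{a}{y^2z}+\frac{\mu}{yz^2}-\frac{\mu x}{y^2z^2}
+\cO(\lambda^{-4})=\omega^V+\cO(\lambda^{-4}),
\]
and $\cJ[f_P]$ reproduces $\omega^P$ in the same way.

The function $\rho=t(t+1)\,\xi/(1+\xi)^{t+2}$ with $t\ge4$ is normalised and has
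$\mu=2/(t-1)$. A combination of two such functions gives any $\mu$. For
$\Lambda^2\simeq1.2\ {\rm GeV}^2$, the single choice $t=10$ corresponds to
$m_0^2\simeq0.8\ {\rm GeV}^2$.

\section{Phenomenology of radiative processes}
\label{sec:pheno}

\subsection{$\omega\to\pi\gamma$ and $\pi\to\gamma\gamma$}

Write $M_V=M_0$ and $F_V=F_0$ for the lightest vector multiplet. With ideal
mixing, the $\omega\to\pi\gamma$ amplitude is determined by the residue
$R_0(0)$:
\begin{equation}
\Gamma(\omega\to\pi\gamma)=\frac{\alpha_{\rm em}}{96}\,\frac{F^2}{F_V^2}\,
\frac{M_\omega^3}{M_V^2}\left(1-\frac{m_\pi^2}{M_\omega^2}\right)^3R_0(0)^2 .
\label{eq:width}
\end{equation}
The $\cO(p^6)$ couplings $t_1$ and $t_2$, normalised as in Ref.~\cite{RPP},
appear in the low-energy expansion
\begin{equation}
zW=\cA+\frac{16\Lambda^4}{F^2}\,\big[\,t_2\,(x+y)+4t_1z\,\big]+\dots
\end{equation}
The coupling $t_1$ governs the $\cO(m_\pi^2)$ correction to
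$\pi\to\gamma\gamma$. With one multiplet, the leading OPE fixes all three
quantities \cite{RPP}. For instance it gives $R_0(0)=N_CM_V^2/(4\pi^2F^2)-1$ and
$t_1=F^2/(64M_V^4)$.

These predictions depend on the truncation of the spectrum. \emph{For any data
in Theorem~\ref{th:main}, the quantities $R_0(0)$, $t_1$ and $t_2$ can be given
arbitrary real values simultaneously.}

To see this, take $L>N+N'$ and put $b_1(X)=B(X,L+1)/B(a,L+1)$. The span of
$B(X,s+1)$ for $L\le s\le L+2$ consists of all functions $Q(X)/(X)_{L+3}$ with
$Q$ a polynomial of degree at most two. It therefore contains a function $b_2$
with $b_2(a)=0$, any value of $b_2'(a)$ and any residue at $X=0$. Adding
$b_1(X)b_2(Y)+b_2(X)b_1(Y)$ to $G$ preserves (C2) and Eq.~(\ref{eq:twist}), and
it shifts $t_2$ and $R_0(0)$ independently. We may then add to $W$ any multiple
of $b_1(X)b_1(Y)B(Z+1,L+1)$. This term has its residues in $\cG$, is negligible
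in (C3)--(C5), and has no pion pole. Of the three quantities it changes only
$t_1$.

\subsection{A simple solution for $\pi\to\gamma^*\gamma^*$}

Numerical predictions thus require an additional choice. We take $a=1/2$, so
that $M_n^2=(2n+1)M_V^2$, and the asymptotic pion distribution amplitude,
$\varphi^{(0)}=12u\bu$. A two-term element of $\cG$ with these properties is
$G=12\,G_{113}-(6+\eta)\,G_{112}$. By Eq.~(\ref{eq:G}),
\begin{equation}
\cF_0(x,y)=\sum_{m\ge1}
\frac{m\,(6m-\eta)}{\big[(x+m)^2-\frac14\big]\big[(y+m)^2-\frac14\big]} .
\label{eq:example}
\end{equation}
Equations (\ref{eq:W0}), (\ref{eq:W}) and (\ref{eq:explicit}) extend it to a
Green's function that satisfies (C1)--(C6) with $N=1$.

Partial fractions give
\[
\cF_0(0,0)=\frac{3\pi^2}2-2\eta,\qquad
-\partial_x\cF_0(0,0)=21\zeta(3)+6-\frac{\pi^2}2\eta,
\]
and $R_0(0)=\frac43(6-\eta)$. Lemma~\ref{lem:G}(ii) gives
$\varphi^{(1)}=-\eta\,u\bu$. At equal virtualities $Q^2$ the form factor is then
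$(2F/3Q^2)\,[1-\frac89\delta^2/Q^2+\dots]$, with $\delta^2=3\eta\Lambda^2/32$.

The anomaly fixes $\eta$. With the inputs of Ref.~\cite{RPP}, $F=92.4$ MeV and
$M_V=771.1$ MeV, we have $\cA=10.58$, $\eta=2.11$ and $R_0(0)=5.19$. Taking also
$F_V=\sqrt2F$ as in that reference, we obtain:
\begin{center}
\begin{tabular}{lcc}
\hline
 & Eq.~(\ref{eq:example}) & Reference value\\
\hline
$\Gamma(\omega\to\pi\gamma)$ (MeV) & 0.75 & $0.734\pm0.035$ (experiment, from \cite{RPP})\\
Normalised slope (GeV$^{-2}$) & 1.65 & $1.73\pm0.05$ (dispersive \cite{Hof})\\
$\delta^2$ (GeV$^2$) & 0.24 & $0.20\pm0.02$ (sum rules \cite{Nov})\\
\hline
\end{tabular}
\end{center}
For the same inputs the LMD width is 0.52 MeV \cite{RPP}. The width scales as
$1/F_V^2$, and the value $F_V=140$ MeV from $\omega\to e^+e^-$ \cite{HL} lowers
ours to 0.66 MeV. The agreement shows that the full set of constraints is
compatible with realistic low-energy values. It is a property of the choice
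(\ref{eq:example}) and does not follow from the constraints alone.

\section{Conclusions}
\label{sec:concl}

We have studied whether a resonance Lagrangian can satisfy, all at once, the
tree-level high-energy conditions on $\VVP$ and on the form factors it contains.
Our results are the following.
\begin{itemize}
\item The leading OPE and the light-cone behaviour of the transition form
factors require infinitely many vectors and infinitely many pseudoscalars.
\item Two linear towers suffice. The function (\ref{eq:W}) matches the anomaly,
the OPE to any finite order and the three light-cone limits. It obeys the
Brodsky--Lepage and counting rules for every state. The pion distribution
amplitudes may be any polynomials with the usual symmetry, normalisation and
end-point zeros.
\item Three types of operators in the antisymmetric tensor formalism generate
this function. Higher orders of the OPE do not call for higher derivatives.
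\item The dimension-five term of the OPE is given by Eq.~(\ref{eq:Om01}), which
differs from the expression used so far.
\item The constraints do not determine $\omega\to\pi\gamma$, $t_1$ or $t_2$.
Predictions for them rest on further input, such as a truncated spectrum or the
choice (\ref{eq:example}).
\end{itemize}
The solutions are far from unique, and we do not claim that any of them is the
Green's function of large-$N_C$ QCD. We have not included radiative corrections
\cite{JM}, their logarithms, or constraints from other Green's functions.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

We derive here Eqs.~(\ref{eq:OPEform})--(\ref{eq:Om01}). Let $\cP=iD$. At tree
level in a background gluon field, the OPE is the sum over the six orderings of
the currents of
\begin{equation}
T=\Big\langle\bar\psi\,\Gamma_1\frac1{\sla k+\sla\cP}\,\Gamma_2\,
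\frac1{\sla\ell+\sla\cP}\,\Gamma_3\,\psi\Big\rangle_0 ,
\label{eq:T}
\end{equation}
expanded in powers of $\cP$. The virtualities at the three vertices are $k^2$,
$(k-\ell)^2$ and $\ell^2$. We choose the directions $\mu$ and $\nu$ orthogonal
to each other and to the momenta. The $\Gamma_i$ are then a permutation of
$\gamma_\mu,\gamma_\nu,\gamma_5$, and they anticommute with one another and with
$\sla k$ and $\sla\ell$. With ${\rm tr}=\frac14{\rm Tr}$, the lowest order is
\[
T_0=\frac{\qq\,\mathcal E}{k^2\ell^2},\qquad
\mathcal E={\rm tr}[\Gamma_1\sla k\,\Gamma_2\sla\ell\,\Gamma_3]
\propto\epsilon_{\mu\nu\alpha\beta}p^\alpha q^\beta .
\]
The six terms $T_0$ enter with equal weights and give $\Omega_0$.

\medskip\noindent
\emph{General structure.}
Odd orders in $\cP$ vanish by Lorentz invariance. Each even order equals
$\mathcal E$ times a homogeneous function that is a polynomial in $(k-\ell)^2$
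and has only powers of $k^2$ and $\ell^2$ in its denominator.

Now take $k=\lambda n+\cO(1)$, with $n$ light-like and $\ell$ fixed. Then $k^2$
and $(k-\ell)^2$ are $\cO(\lambda)$, with an arbitrary ratio. Every term in the
expansion of the first propagator is $\cO(1)$, whereas $\mathcal E$ grows like
$\lambda$. The scalar function is therefore $\cO(1/\lambda)$. The same holds
with $k$ and $\ell$ interchanged. This gives Eq.~(\ref{eq:OPEform}) with
$i,j\ge0$. The first relation in Eq.~(\ref{eq:adm}) is Bose symmetry.

In the same limit, order by order in $\cP$,
\[
\Gamma_1\frac1{\sla k+\sla\cP}\Gamma_2\to
\frac{\lambda\,\Gamma_1\sla n\,\Gamma_2}{(1-\hat u)\,k^2+\hat u\,(k-\ell)^2},
\qquad\hat u=-\frac{n\cdot\cP}{n\cdot\ell}.
\]
Exchanging the two hard vertices sends $k\to\ell-k$ and
$\Gamma_1\leftrightarrow\Gamma_2$. This leaves the numerator unchanged and
interchanges the two large virtualities. For a vector current and the
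pseudoscalar density, this is the second relation in Eq.~(\ref{eq:adm}).

For two vector currents with equal virtualities, $\hat u$ drops out and only the
local axial current remains. The Ward identity fixes its correlator with the
pseudoscalar density to be the pion pole, with no higher power corrections. This
is the third relation.

\medskip\noindent
\emph{Dimension five.}
Let $\gamma_{\alpha\beta}=\frac12[\gamma_\alpha,\gamma_\beta]$. Lorentz
invariance, parity, the equation of motion $\sla\cP\psi=0$ and the definition of
$m_0^2$ imply
\begin{equation}
\langle\bar\psi\,\Gamma\,\cP_\alpha\cP_\beta\,\psi\rangle_0
=-\frac{m_0^2}8\,\qq\;{\rm tr}\Big[\Gamma\Big(g_{\alpha\beta}
+\frac13\gamma_{\alpha\beta}\Big)\Big].
\label{eq:PP}
\end{equation}
The factor $1/3$ is fixed by
$\gamma^\beta(g_{\alpha\beta}+\frac13\gamma_{\alpha\beta})=0$. Put
$S_k=\,\sla k/k^2$. We give the second-order terms of Eq.~(\ref{eq:T}) in units
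of $-(m_0^2/8)\,T_0$.

Two insertions on the first propagator produce
$S_k\gamma^\alpha S_k\gamma^\beta S_k$. Its contraction with $g_{\alpha\beta}$
is $-2S_k/k^2$. Its antisymmetric part is $-S_k\gamma_\perp^{\alpha\beta}/k^2$,
where $\perp$ denotes the three directions orthogonal to $k$. The sum
$\gamma^\perp_{\alpha\beta}\Gamma_1\gamma_\perp^{\alpha\beta}$ equals
$-6\Gamma_1$ for $\Gamma_1=\gamma_5$ and $2\Gamma_1$ for a vector vertex. The
total is $(-2+2)/k^2$ in the first case and $(-2-\frac23)/k^2$ in the second. It
can be written as $-8\theta_1/(3k^2)$, where $\theta_i=1$ for a vector vertex
and $\theta_i=0$ for $\gamma_5$. The second propagator similarly gives
$-8\theta_3/(3\ell^2)$.

For one insertion on each propagator we use
$S_k\gamma^\alpha S_k=(2k^\alpha\sla k-k^2\gamma^\alpha)/k^4$. A trace that
contains only one of the two momenta cannot form the $\epsilon$ structure, so
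only the product of the two first terms survives. It gives
\[
\frac4{k^4\ell^4}\,{\rm tr}\Big[\Gamma_1\sla k\,\Gamma_2\sla\ell\,\Gamma_3
\Big(k\cdot\ell+\frac13(k\cdot\ell-\sla\ell\sla k)\Big)\Big]
=\frac{16}3\,\frac{k\cdot\ell}{k^4\ell^4}\,\mathcal E .
\]
The term with $\sla\ell\sla k$ drops out because it is proportional to
${\rm tr}[\Gamma_1\Gamma_2\Gamma_3]=0$. Adding the three contributions,
\begin{equation}
T=T_0\left\{1+\frac{m_0^2}3\left[\frac{(k-\ell)^2-k^2-\ell^2}{k^2\ell^2}
+\frac{\theta_1}{k^2}+\frac{\theta_3}{\ell^2}\right]+\dots\right\}.
\end{equation}
The square bracket equals $r^2/(p^2q^2)$ when the pseudoscalar density is in the
middle. It equals $(p^2-q^2)/(q^2r^2)$ when the current of momentum $p$ is in
the middle. The sum over orderings is $\Omega_1$ of Eq.~(\ref{eq:Om01}).

\end{document}
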